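\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Highly symmetric good LDPC codes from any Cayley expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman and Lubotzky constructed explicit good binary codes that are invariant
under a transitive group and are defined by the orbit of one parity check of
bounded weight. Their proof rests on edge-transitive Ramanujan graphs. We give a
short, self-contained proof by linear algebra. We take an ordinary expander code
on any Cayley expander, interleave several copies of it, and apply at each vertex
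the inverse Fourier transform of the affine group of a line. This works over
every finite field and for every rate below $1$, and the checks form a single
orbit of a group that acts simply transitively on the coordinates.
\end{abstract}

\section{Introduction}

A family of linear codes $C\subseteq\F^\Omega$ with $|\Omega|\to\infty$ is
\emph{good} if its rate and relative distance are bounded away from $0$. It is
\emph{highly symmetric} if each $C$ is preserved by a group acting transitively
on $\Omega$, and $C^\perp$ is spanned by the orbit of one vector of bounded
weight. Such codes are in particular LDPC. The following is the main theorem
of~\cite{KL}. It answered a question of Kaufman and Wigderson~\cite{KW}.

\begin{theorem}[Kaufman--Lubotzky]\label{thm:KL}
There exist explicit highly symmetric good binary LDPC codes.
\end{theorem}

\paragraph{Previous work.}
The proof in~\cite{KL} places a Tanner code on the edge-transitive Ramanujan
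graphs of Lubotzky, Samuels and Vishne~\cite{LSV}, whose eigenvalue bound depends
on the work of Drinfeld. It also needs a cyclic local code of matching even
length, obtained by doubling a BCH code. Using the same graphs, Becker~\cite{Be}
lowered the bound on the check weight from $4094$ to $20$. He also found a simply
transitive group of symmetries, under which the checks form two orbits. Del Valle
and Praeger~\cite{dVP} extended the framework to vertex-transitive graphs and
digraphs and sharpened the distance bound. Dinur, Liu and
Zhang~\cite[Theorem~1.3]{DLZ} obtained transitive good LDPC codes from
high-dimensional expanders instead of Ramanujan graphs. Their theorem is for a
large alphabet and does not assert the single-orbit property.

These constructions obtain transitivity from a graph or complex whose symmetry
group is transitive on its edges or triangles. The local code must be invariant
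under the local symmetries, and the expansion must be strong enough for that
code. One cannot simply improve the expansion by taking a power of the graph,
because this generally destroys edge-transitivity.

\paragraph{What is new.}
We show that the symmetry can be added afterwards. The graph need not be
edge-transitive, the local code needs no symmetry, and any spectral gap suffices.

Let $S=(s_1,\dots,s_d)$ be a list of elements of a finite group $G$, with
repetitions allowed, and put $\bar S=\frac1d\sum_i s_i\in\R[G]$. Let
$\lambda(G,S)$ be the $\ell^2$ operator norm of $\phi\mapsto\phi\bar S$ on the
functions $\phi\in\R[G]$ of sum zero. A \emph{Cayley expander family} is a
sequence $(G_n,S_n)$ with $|G_n|\to\infty$, lists $S_n$ of fixed length, and
$\sup_n\lambda(G_n,S_n)<1$. For a finite group $H$ and $v\in\F[H]$, put
\[
C(v)=\{f\in\F[H] : fv=0\}.
\]

\begin{theorem}\label{thm:main}
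Fix a finite field $\F$, a number $0<\eps<1$, and any Cayley expander family
$(G_n,S_n)$. There are a finite group $T$, independent of $n$, and elements
$v_n\in\F[G_n\times T]$ of bounded weight, given by a fixed formula in the
entries of $S_n$, such that the codes $C(v_n)$ have rate at least $1-\eps$ and
relative distance bounded away from $0$.
\end{theorem}

These codes are highly symmetric. Indeed, $H$ acts simply transitively on itself
by left multiplication, and this action preserves $C(v)$. If $v^*(x)=v(x^{-1})$,
then
\[
(fv)(h)=\sum_{x\in H}f(x)\,v^*(h^{-1}x)=\langle f,hv^*\rangle .
\]
So $C(v)^\perp$ is spanned by the orbit of $v^*$, which has the same weight
as~$v$.

Explicit Cayley expander families go back to Margulis~\cite{Ma}, and
Section~\ref{sec:exp} constructs one from scratch. Hence Theorem~\ref{thm:KL}
follows from the case $\F=\F_2$ of Theorem~\ref{thm:main}. We also get a simply
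transitive action and a single orbit of checks at the same time, which
\cite{KL} and~\cite{Be} do not give. Our numerical constants are worse than
theirs; see the remark in Section~\ref{sec:proof}.

The new step is the symmetrization in Proposition~\ref{prop:sym}. The idea of
realizing matrices over $\F[G]$ inside $\F[G\times T]$ was used by Dykema,
Heister and Juschenko~\cite{DHJ} in their work on Kaplansky's direct finiteness
conjecture. The other ingredients are standard, and we prove them all.

\paragraph{Notation.}
For a vector space $V$, let $V[G]$ be the space of formal sums
$f=\sum_{g\in G}f(g)g$ with $f(g)\in V$, and let $\supp f=\{g:f(g)\ne0\}$.
Products are convolutions: $(ff')(g)=\sum_{xy=g}f(x)f'(y)$. Elements of $\F^k$
are row vectors, and for $D\in M_k(\F)[G]$ we put
\[
C(D)=\{c\in\F^k[G] : cD=0\}.
\]
We write $\wt$ for Hamming weight over $\F$. The bracket $[\,\cdot\,]$ is $1$ if
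the enclosed statement holds and $0$ otherwise.

\section{From many orbits to one}\label{sec:sym}

The group $G$ preserves $C(D)$, but it has $k$ orbits on the coordinates and $k$
orbits of checks. Stack $k$ codewords as the rows of a matrix. Row operations are
symmetries of the stacked code, simply because $C(D)$ is linear. We choose a basis
of $M_k(\F)$, enlarged by a summand on which all codewords vanish, that is
permuted transitively by a group of row operations.

Let $q$ be a prime power coprime to $|\F|$, and let $k=q-1$. Let $T$ be the group
of the $qk$ maps $t:x\mapsto ax+b$ of $\F_q$ with $a\neq0$, and let $\pi(t)=a$ be
the slope. The group $T$ permutes the coordinates of $\F^{\F_q}$. Since $q\ne0$
in $\F$, this space is the direct sum of the constants and the $k$-dimensional
subspace $U$ of vectors with sum zero. Fix a basis of $U$, and let
$\rho(t)\in M_k(\F)$ be the matrix of $t$ on $U$. Extend the homomorphisms $\rho$
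and $\pi$ linearly to $\F[T]$. The next lemma is the classical Fourier inversion
formula for~$T$.

\begin{lemma}\label{lem:affine}
The map $(\rho,\pi):\F[T]\to M_k(\F)\times\F[\F_q^\times]$ is an isomorphism of
algebras. The preimage $f$ of $(X,Y)$ is given by
\begin{equation}\label{eq:inv}
q\,f(u)=\tr\bigl(\rho(u)^{-1}X\bigr)+Y(\pi(u))\qquad(u\in T).
\end{equation}
\end{lemma}

\begin{proof}
The trace of $\rho(t)$ is the number of fixed points of $t$, minus one. This is
$q-1$ for the identity, $-1$ for the other translations, and $0$ for all
remaining $t$. Hence, for $t,u\in T$,
\[
q\,[t=u]=\tr\rho(u^{-1}t)+[\pi(t)=\pi(u)].
\]
Multiplying by $f(t)$ and summing over $t$ gives \eqref{eq:inv} with $X=\rho(f)$
and $Y=\pi(f)$. So the map is injective. Both sides have dimension $qk=k^2+k$.
\end{proof}

\begin{proposition}[Symmetrization]\label{prop:sym}
Let $G$ be a finite group and $D\in M_k(\F)[G]$. Define $v\in\F[G\times T]$ by
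\begin{equation}\label{eq:v}
q\,v(g,t)=\tr\bigl(\rho(t)^{-1}D(g)\bigr)+[\,g=1\text{ and }\pi(t)=1\,].
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $\wt v\le qk\,|\{1\}\cup\supp D|$;
\item[(b)] $\dim C(v)=k\dim C(D)$;
\item[(c)] for each nonzero $f\in C(v)$ there is a nonzero $c\in C(D)$ with
$\wt f\ge|\supp c|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is clear from \eqref{eq:v}. Apply Lemma~\ref{lem:affine} to the
coefficient of each $g\in G$. This gives an isomorphism of algebras
\[
\F[G\times T]=\F[T][G]\;\cong\;M_k(\F)[G]\times\F[\F_q^\times][G].
\]
By \eqref{eq:inv}, $v$ corresponds to $(D,1)$. If $f$ corresponds to $(X,Y)$,
then $fv$ corresponds to $(XD,Y)$. So $f\in C(v)$ if and only if $Y=0$ and each
of the $k$ rows of $X$ lies in $C(D)$. This proves (b).

If $f\in C(v)$ is nonzero, then $X$ has a nonzero row $c\in C(D)$. For every
$g\in\supp c$ we have $X(g)\ne0$, so $f$ is nonzero somewhere on
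$\{g\}\times T$. This proves (c).
\end{proof}

\section{An ordinary expander code}\label{sec:code}

We take $C(D)$ to be the expander code of Tanner~\cite{Ta} and Sipser and
Spielman~\cite{SS}, with Reed--Solomon local codes.

\begin{lemma}\label{lem:code}
Let $S=(s_1,\dots,s_d)$ be a list in $G$, and let $\lambda=\lambda(G,S)$. Let
$k=md$ for an integer $m\geq1$ with $|\F|^m\ge d$, and let $0\le r<d/2$ be an
integer. There is an explicit $D\in M_k(\F)[G]$, supported on
$\{1,s_1,\dots,s_d\}$, such that $\dim C(D)\ge(1-2r/d)\,k|G|$ and every nonzero
$c\in C(D)$ satisfies
\[
\frac{|\supp c|}{|G|}\ge\Bigl(\frac{r+1}{d}\Bigr)^2-\lambda^2 .
\]
\end{lemma}

\begin{proof}
Let $K$ be the extension of $\F$ of degree $m$, and identify $\F^k$ with $K^d$.
Choose distinct $\alpha_1,\dots,\alpha_d\in K$ and put
$a_i=(\alpha_i^j)_{0\le j<r}\in K^r$. By the Vandermonde determinant, every
nontrivial $K$-linear relation among the $a_i$ has at least $r+1$ nonzero
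coefficients.

Let $L_0,\dots,L_d\in M_k(\F)$ be the matrices of the following maps from $K^d$
to $K^r\oplus K^r\oplus K^{d-2r}=K^d$:
\[
xL_0=\Bigl(\sum_i x_ia_i,\,0,\,0\Bigr),\qquad
xL_i=(0,\,x_ia_i,\,0)\quad(1\le i\le d).
\]
Put
\begin{equation}\label{eq:D}
D=L_0+L_1s_1+\dots+L_ds_d .
\end{equation}
Write $c(g)=(c_1(g),\dots,c_d(g))\in K^d$. Then $cD=0$ says that
\begin{equation}\label{eq:checks}
\sum_i c_i(g)\,a_i=0\quad\text{for all }g\in G,\qquad
\sum_j c_j(hs_j^{-1})\,a_j=0\quad\text{for all }h\in G.
\end{equation}
Over $\F$ these are $2rm|G|$ equations in $dm|G|$ unknowns, which gives the
dimension bound.

Let $c\ne0$ satisfy \eqref{eq:checks}, let $W=\supp c$, and let $g\in W$. By the
first relation, $c_i(g)\ne0$ for at least $r+1$ indices $i$. For each such $i$,
the second relation at $h=gs_i$ is nontrivial, so $hs_j^{-1}\in W$ for at least
$r+1$ indices $j$. Therefore
\[
(r+1)^2|W|\le\#\{(h,i,j):hs_i^{-1}\in W,\ hs_j^{-1}\in W\}
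=d^2\,\|1_W\bar S\|^2\le d^2\Bigl(\frac{|W|^2}{|G|}+\lambda^2|W|\Bigr).
\]
For the last step, write $1_W$ as the constant $|W|/|G|$ plus a function of sum
zero, and note that $\bar S$ fixes constants and preserves sums. Now divide by
$d^2|W|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Replacing $S_n$ by the list of all products of $\ell$ of its entries replaces
$\bar S_n$ by $\bar S_n^{\,\ell}$. So we may assume that
$\lambda=\lambda(G_n,S_n)\le\eps/8$ for all $n$, with lists of a fixed length
$d$. Put $r=\lfloor\eps d/4\rfloor$.

Choose a prime power $q=md+1$ coprime to $|\F|$, with $q\ge2/\eps$ and
$|\F|^m\ge d$. This is possible because any prime not dividing $d|\F|$ has
arbitrarily large powers congruent to $1$ modulo $d$. None of $d,r,m,q$ depends
on $n$.

Let $k=q-1=md$. Define $D$ by \eqref{eq:D} and $v_n$ by \eqref{eq:v}. The code
$C(v_n)$ has length $qk|G_n|$, so Proposition~\ref{prop:sym} and
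Lemma~\ref{lem:code} give
\begin{equation}\label{eq:bounds}
\begin{gathered}
\wt v_n\le(d+1)qk,\qquad
\text{rate}\ge\Bigl(1-\frac{2r}d\Bigr)\Bigl(1-\frac1q\Bigr),\\
\text{relative distance}\ge\frac1{qk}
\Bigl(\Bigl(\frac{r+1}d\Bigr)^2-\lambda^2\Bigr).
\end{gathered}
\end{equation}
Thus the weight is bounded, the rate is at least $(1-\eps/2)^2\ge1-\eps$, and the
relative distance is at least $(\eps^2/16-\eps^2/64)/(qk)>0$. \qed

\paragraph{Remark on constants.}
Theorem~\ref{thm:KL} prescribes no constants, and those obtained from
Section~\ref{sec:exp} are very poor. Better expanders give moderate ones. For
example, the non-bipartite $30$-regular graphs of~\cite{LPS} have
$\lambda\le2\sqrt{29}/30$. With $\F=\F_2$, $r=11$, $m=5$ and $q=151$, the bounds
\eqref{eq:bounds} give rate above $1/4$, relative distance above $10^{-6}$ and
check weight below $10^6$. We do not recover the small check weights of
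\cite{KL,Be}.

\section{A Cayley expander family}\label{sec:exp}

A reader who accepts the existence of explicit Cayley expanders can stop here.
We include a construction so that the proof of Theorem~\ref{thm:KL} relies on no
cited result. The argument is not new. It is the method of Dymara and
Januszkiewicz~\cite{DJ} and of Ershov and Jaikin-Zapirain~\cite{EJ}, applied to
groups of the kind used in~\cite{KO,DLZ}.

Let $E_{ij}$ be the $3\times3$ matrix units, with indices modulo $3$. For
$n\ge3$, let $S_n$ be the list of the $15$ matrices
\[
x_i(a)=I+a\xi E_{i,i+1}\qquad(i=1,2,3,\ \ a\in\F_5)
\]
over the ring $\F_5[\xi]/(\xi^n)$, and let $G_n$ be the group they generate.

\begin{lemma}\label{lem:exp}
We have $|G_n|\ge5^{\lfloor n/3\rfloor}$ and $\lambda(G_n,S_n)<0.97$.
\end{lemma}

\begin{proof}
\emph{Size.} For distinct $i,j,l$, the commutator of $I+uE_{ij}$ and $I+u'E_{jl}$
is $I+uu'E_{il}$. So $G_n$ contains $I+\xi^2E_{32}$. Taking commutators with
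$I+\xi E_{23}$ and then with $I+\xi^2E_{32}$ turns $I+\xi^eE_{12}$ into
$I+\xi^{e+3}E_{12}$. Hence $G_n$ contains $I+uE_{12}$ for every $u$ in the span
of $\xi,\xi^4,\xi^7,\dots$, which gives the bound.

\emph{Two subgroups.} Let $\R[G_n]$ act on itself by right multiplication. The
average of a subgroup acts as the orthogonal projection onto the functions it
fixes. Put $P_i=\frac15\sum_a x_i(a)$ and $\theta=1/\sqrt5$. We claim that every
eigenvalue of $P_i+P_{i+1}$ is either $2$ or at most $1+\theta$.

Write $x=x_i$, $y=x_{i+1}$, $P=P_i$ and $Q=P_{i+1}$. The matrices
$z(c)=I+c\xi^2E_{i,i+2}$, for $c\in\F_5$, commute with all $x(a)$ and $y(b)$, and
\[
x(a)y(b)=y(b)x(a)z(ab).
\]
So the projection $Z=\frac15\sum_c z(c)$ commutes with $P$ and $Q$, and we may
treat its image and its kernel separately. On the image, each $z(c)$ acts
trivially. There $P$ and $Q$ commute, so the eigenvalues of $P+Q$ lie in
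$\{0,1,2\}$.

For the kernel, note that $Py(b)P=Px(a)y(b)P=Py(b)P\,z(ab)$. If $b\ne0$,
averaging over $a$ gives $Py(b)P=Py(b)PZ$, which vanishes on $\ker Z$. Only the
term $b=0$ of $PQP$ remains, so $PQP=P/5$ on $\ker Z$. Now let
$0\ne\phi\in\ker Z$ satisfy $\phi(P+Q)=\mu\phi$ with $\mu>1$. Then $\phi P\ne0$,
since $Q$ has no eigenvalue above $1$. Multiplying the equation by $Q$ and by $P$
gives $\phi PQ=(\mu-1)\phi Q$ and $\phi QP=(\mu-1)\phi P$. Hence
\[
\tfrac15\phi P=\phi PQP=(\mu-1)^2\phi P,
\]
so $\mu=1+\theta$. This proves the claim.

\emph{Three subgroups.} Let $N_i=1-P_i$ and $\Delta=N_1+N_2+N_3$. By the claim,
every eigenvalue of $N_i+N_{i+1}$ is $0$ or at least $1-\theta$. Thus
$(N_i+N_{i+1})^2\succeq(1-\theta)(N_i+N_{i+1})$ in the positive semidefinite
order. Summing over $i$ and using $N_i^2=N_i$ gives
\[
\Delta^2+\Delta\succeq2(1-\theta)\Delta,\qquad\text{that is,}\qquad
\Delta^2\succeq(1-2\theta)\Delta .
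\]
Since $\Delta\succeq0$, its nonzero eigenvalues are at least $1-2\theta$. Its
kernel consists of the functions fixed by all $x_i(a)$, which are the constants.
Finally, $\bar S_n=\frac13(P_1+P_2+P_3)=1-\Delta/3$ is positive semidefinite, so
$\lambda(G_n,S_n)\le1-(1-2\theta)/3<0.97$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Apply Theorem~\ref{thm:main} to this family with $\F=\F_2$ and $\eps=1/2$. The
codes $C(v_n)$ are good, and they are highly symmetric as shown in the
introduction. They are explicit: $v_n$ is given by \eqref{eq:v} and \eqref{eq:D},
and $G_n$ can be listed by breadth-first search from its generators. Since
$n=O(\log|G_n|)$, all the checks $hv_n^*$ can be written down in time polynomial
in the length of the code.
\end{proof}

\end{document}
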